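\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}

\DeclareMathOperator{\BBox}{Box}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
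\newtheorem*{convention}{Conventions}
\numberwithin{equation}{section}

\begin{document}

\title[The orbifold higher Chow ring of toric stacks]{The orbifold higher
Chow ring of \\ toric Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C15; Secondary 14F42, 14M25, 14N35}

\begin{abstract}
We extend the Borisov-Chen-Smith presentation of the orbifold Chow ring of a
toric Deligne-Mumford stack to all higher Chow groups, for any stacky fan over
any field. Once $6$ is inverted, the ring is the Koszul homology of the
deformed group ring with coefficients in the cycle complex of the field. With
integer coefficients, we give an explicit model for the orbifold motive and
its product. As an application, we show that the Koszul formula fails at each
of the primes $2$ and $3$, unless that prime is the characteristic. The
failure at $3$ has no counterpart in singular cohomology.
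\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The orbifold Chow ring of a smooth Deligne-Mumford stack \cite{AGV} is the
Chow group of its inertia stack, with a product that is corrected by an
obstruction bundle. Borisov, Chen and Smith \cite[Theorem~1.1]{BCS} computed
this ring for complete toric Deligne-Mumford stacks over $\CC$, with rational
coefficients. Integer coefficients and noncomplete fans were later treated by
Jiang and Tseng \cite{JT}, building on Iwanari \cite{Iwanari}, and by Coleman
and Edidin \cite{CE}. Kuang, Liu, Webb and Xu \cite{KLWX} allow general base
fields. The Chow ring, however, is only the degree zero part of Bloch's higher
Chow ring $A^{*}(-,\bullet)$, also known as motivic cohomology, and Fu and
Nguyen \cite{FN} have extended the orbifold product to rational higher Chow
groups. Our aim is to compute this larger ring for every toric Deligne-Mumford
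stack, without discarding torsion.

A \emph{stacky fan} $\bS=(N,\Sigma,\beta)$ consists of a finitely generated
abelian group $N$, a simplicial fan $\Sigma$ in $N_{\QQ}$, and elements
$b_{1},\dotsc,b_{n}\in N$ whose images $\bar b_{i}\in N_{\QQ}$ generate the
$n$ rays. We do not assume that $\Sigma$ is complete, or even that its rays
span. The \emph{deformed group ring} $\ZZ[N]^{\bS}$ of \cite{BCS} has a basis
of monomials $y^{c}$, indexed by the $c\in N$ with $\bar c$ in the support of
$\Sigma$. The product $y^{c}y^{c'}$ is $y^{c+c'}$ when $\bar c$ and $\bar c'$
lie in a common cone, and is zero otherwise. If $\bar c=\sum c_{i}\bar b_{i}$
in the smallest cone containing it, then $\deg y^{c}:=\sum c_{i}$.

Choose a lattice $\tilde N$ surjecting onto $N$, lifts $a_{1},\dotsc,a_{n}$ of
the $b_{i}$, and a basis $a_{n+1},\dotsc,a_{m}$ of the kernel. When $N$ is
torsion-free, one may take $\tilde N=N$. Set $t_{i}:=y^{b_{i}}$ for $i\le n$,
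and define the \emph{Koszul algebra}
\[
K(\bS):=\textstyle\bigwedge\tilde N^{\star}\otimes
\ZZ[N]^{\bS}[t_{n+1},\dotsc,t_{m}],\qquad
d\theta:=\sum_{i=1}^{m}\theta(a_{i})\,t_{i}
\quad\text{for $\theta\in\tilde N^{\star}$.}
\]
Its homological degree is the exterior degree. It is also $\QQ$-graded by
\emph{weight}: $\theta$ and $t_{i}$ have weight one, and $y^{c}$ has weight
$\deg y^{c}$. Write $\cX(\bS)_{k}$ for the toric stack over a field $k$, and
$z^{*}(k,\bullet)$ for the cycle complex whose homology is $A^{*}(k,\bullet)$.
Our main result is the following.

\begin{theorem} \label{thm:main}
Let $k$ be a field and let $R$ be a commutative ring. Assume that each of the
primes $2$ and $3$ is invertible in $R$ or zero in $k$. For every stacky fan
$\bS$, there is an isomorphism of bigraded $A^{*}(k,\bullet;R)$-algebras
\[
A^{*}_{orb}\bigl(\cX(\bS)_{k},\bullet;R\bigr)\cong
H_{\bullet}\bigl(K(\bS)\otimes z^{*}(k,\bullet)\otimes R\bigr).
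\]
Conversely, if $R\subseteq\QQ$ and the assumption fails, then there is a smooth
toric variety for which these two algebras are not isomorphic.
\end{theorem}

\noindent
For $R=\QQ$, the degree zero part of the right side is
$\QQ[N]^{\bS}/\langle\sum\theta(b_{i})y^{b_{i}}:\theta\in N^{\star}\rangle$,
which is the presentation in \cite{BCS}. When $R$ is a field, the whole right
side is $H_{\bullet}(K(\bS)\otimes R)\otimes_{R}A^{*}(k,\bullet;R)$. Over $\ZZ$,
higher Koszul homology occurs even for complete stacks, such as
$\mathbb{P}(1,5)\times\mathbb{P}(1,5)$.

We also find what replaces $K(\bS)$ when no prime is inverted. It is a complex
$\Omega(\bS)$ spanned by words in polynomial differential forms with integral
periods, multiplied by the rule of the deformed group ring. This complex is
graded by weight only after tensoring with $\QQ$. The position of the lattice
relative to the grading defines a mixed Tate motive $\Phi(\Omega(\bS))$ over
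$\ZZ$.

\begin{theorem} \label{thm:integral}
For every stacky fan $\bS$, the integral orbifold motive of $\cX(\bS)$ over
$\ZZ$ is isomorphic to $\Phi(\Omega(\bS))$, compatibly with products. Hence,
for all $k$ and $R$, the ring $A^{*}_{orb}(\cX(\bS)_{k},\bullet;R)$ is the
motivic cohomology ring of $\Phi(\Omega(\bS))_{k}\otimes R$.
\end{theorem}

\noindent
For $k=\CC$, Corollary~\ref{cor:complex} turns this into a cochain complex with
an explicit product.

The closest earlier result is topological. Franz \cite{Franz} proved that the
singular cohomology ring of a smooth toric variety is Koszul homology once $2$
is inverted, and he found the twisted product needed at $2$. On the motivic
side, Huber and Kahn \cite{HK} describe the multiplicative structure for a
split torus. Decompositions of motives are given by Hornslien \cite{Hornslien}
for moment-angle complexes, and by Liu and Peng \cite{LP} for smooth toric
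varieties, either rationally or for pure shellable fans. To our knowledge, both
theorems are new already for smooth toric varieties.

Both proofs rest on the fact that toric stacks are defined over $\ZZ$, where
motivic cohomology is small. Its vanishing in nonpositive degrees lets us read
motives from their Betti realizations, which gives Theorem~\ref{thm:integral}.
In weights one and two it is killed by $24$, and only these weights can
obstruct the Koszul formula. We borrow several ideas. The motivic bar
construction of a torus is the logarithm motive, see \cite{Deligne, DG}.
Integer-valued polynomial cochains come from Ekedahl \cite{Ekedahl}, see also
\cite{KSZ}. The comparison of algebra maps up to homotopy follows Munkholm
\cite{Munkholm}, and Lemma~\ref{lem:unique} adapts an argument of Strickland
\cite{Strickland}.

Section~\ref{sec:lattices} constructs the functor $\Phi$, and
Section~\ref{sec:forms} applies it to quotients of tori. The orbifold motive is
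defined in Section~\ref{sec:motive}, where we prove
Theorem~\ref{thm:integral}. The isomorphism in Theorem~\ref{thm:main} is
established in Section~\ref{sec:product}. In Section~\ref{sec:primes}, we use
the integral model to prove the converse.

\begin{convention}
We write $(-)^{\star}$ for $\Hom(-,\ZZ)$. Limits and tensor products of motives
are derived. A \emph{product} on an object $X$ is a map $X\otimes X\to X$, and
an equivalence is \emph{multiplicative} if it respects products up to homotopy.
For diagrams, the homotopy must be one of maps of diagrams. Cycle complexes
carry the product of motivic cohomology, which is a map in the derived
category.
\end{convention}

\section{Tate Motives from Lattices} \label{sec:lattices}

This section, which does not involve fans, shows that certain integral motives
can be specified by linear algebra.

Let $O$ be $\ZZ$ or a field, and let $\DM(O)$ be the symmetric monoidal stable
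$\infty$-category of modules over Spitzweck's motivic cohomology spectrum. This
spectrum is compatible with base change and represents higher Chow groups of
smooth $O$-schemes \cite{Spitzweck}. For a motive $X$, set
$H^{p,q}(X):=\Hom(\ZZ(-q),X[p])$. The cohomological motive $h(Y)$ of a smooth
$O$-scheme is a commutative algebra, and
$H^{p,q}(Y):=H^{p,q}(h(Y))=A^{q}(Y,2q-p)$. If a split torus $G$ acts on $Y$,
then $h([Y/G]):=\Tot h(Y\times G^{\bullet})$ depends only on the stack and
computes equivariant higher Chow groups; see \cite{KR}. Taking complex points
gives the Betti realization from $\DM(\ZZ)$, through $\DM(\CC)$, to the derived
category of abelian groups. It is symmetric monoidal and preserves colimits;
see \cite{Levine}.

We use the following known computations. Parts (b) and (c) come from the
localization sequence, the norm residue theorem and the $K$-theory of $\QQ$ and
of finite fields; see \cite[Chapters III and VI]{Weibel}.
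\begin{itemize}
\item[(a)] A smooth connected scheme has no motivic cohomology in negative
weights. In weight zero, it has only $H^{0,0}=\ZZ$.
\item[(b)] Let $q>0$. Then $H^{p,q}(\ZZ)=0$ for $p\le0$. Moreover,
$H^{p,q}(\ZZ;\ZZ/e)$ vanishes for $p<0$ and injects into its Betti realization
$\ZZ/e$ for $p=0$.
\item[(c)] In weights one and two, the nonzero groups $H^{p,q}(\ZZ)$ are
$H^{1,1}=\ZZ/2$, $H^{1,2}=\ZZ/24$ and $H^{2,2}=\ZZ/2$. In weight $q>0$, the only
nonzero group for $\FF_{\ell}$ is $H^{1,q}=\ZZ/(\ell^{q}-1)$.
\end{itemize}

By a \emph{Tate motive} we mean an object of the localizing subcategory
generated by the $\ZZ(-q)$ with $q\ge0$. By (a), a Tate motive $X$ has a
functorial exhaustive filtration $W_{0}X\to W_{1}X\to\dotsb$ with quotients
$\gr_{q}X\otimes\ZZ(-q)$, where $\gr_{q}X$ is a complex of abelian groups. The
functor $\gr$ is symmetric monoidal, preserves colimits and detects
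equivalences. Also by (a), maps from a fixed compact motive to $X$ depend only
on one stage $W_{q}X$. Therefore, if the $p$-th normalized term of a
cosimplicial Tate motive has weights at least $p$, then its totalization is the
colimit of the finite limits $\Tot W_{q}X^{\bullet}$. Such a totalization
commutes with $\gr$, tensor products and base change. All totalizations below
are of this kind.

A \emph{weighted lattice} is a torsion-free abelian group $L$ with a grading
$L_{\QQ}=\bigoplus_{q\ge0}V_{q}$ such that each
$W_{q}L:=L\cap\bigoplus_{j\le q}V_{j}$ is finitely generated. Morphisms are
homomorphisms that preserve the rational gradings. We say that $L$ is
\emph{split} if $L=\bigoplus(L\cap V_{q})$. Let $\mathcal{T}$ be the category of
Tate motives $X$ over $\ZZ$ such that each $\gr_{q}X$ is a lattice placed in
degree zero and $X_{\QQ}$ is a direct sum of motives $\QQ(-q)$. It is closed
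under tensor products and direct summands.

\begin{proposition} \label{pro:faithful}
The mapping spaces in $\mathcal{T}$ are discrete, and Betti realization is a
fully faithful symmetric monoidal functor from $\mathcal{T}$ to weighted
lattices.
\end{proposition}

\begin{proof}
By (a) and (b), there are no nonzero maps $\QQ(-q)\to\QQ(-q')$ for $q\ne q'$.
Hence the decomposition of $X_{\QQ}$ by weight is unique, and it makes the
realization $L(X)$ a weighted lattice with $W_{q}L(X)=L(W_{q}X)$. Since
$\Map(X,Y)=\lim_{q}\Map(W_{q}X,W_{q}Y)$, we may assume that $X$ and $Y$ have
finite rank. D\'evissage from (a) and (b) shows that $\Hom(X,Y[p])=0$ for $p<0$,
that $\Hom(X,(Y/e)[-1])=0$, and that
\[
\Hom(X,Y/e)\longrightarrow\Hom\bigl(L(X),L(Y)/e\bigr)
\]
is injective. The first statement gives discreteness. By the second,
$\Hom(X,Y)$ is torsion-free. Its rationalization is the space of graded linear
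maps, so it has finite index in the group of morphisms of weighted lattices. By
the third, a map whose realization is divisible by $e$ is itself divisible by
$e$. Thus the index is one.
\end{proof}

Call a weighted lattice \emph{motivic} if it is the realization of an object of
$\mathcal{T}$; for example, split lattices are motivic. The additive functor
from motivic lattices of finite rank to $\DM(\ZZ)$ extends, by taking total
objects and then colimits over $q$, to a symmetric monoidal functor $\Phi$ on
the complexes $L$ of motivic lattices for which every $W_{q}L$ is bounded. We
have $\gr\Phi(L)=\gr L$. In particular, $\Phi$ turns \emph{filtered
quasi-isomorphisms}, meaning chain maps that are quasi-isomorphisms on $\gr$,
into equivalences.

\begin{lemma} \label{lem:resolution}
Let $L$ be a weighted lattice. If there is a filtered quasi-isomorphism
$L\to L^{\bullet}$ to a complex as above, then $L$ is motivic.
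\end{lemma}

\begin{proof}
The motive $\Phi(L^{\bullet})$ has graded pieces $\gr L$ and splits rationally,
so it lies in $\mathcal{T}$. Its realization is $H^{0}(L^{\bullet})=L$.
\end{proof}

For a lattice $P$, let $T_{P}$ be the torus with cocharacter lattice $P$. Let
$\Int(P)$ be the ring of rational polynomials that take integer values on $P$,
weighted by polynomial degree. Applying $\Int$ to the nerve of the group $P$
and normalizing gives a differential graded algebra $\Omega(P)$ under the cup
product.

\begin{proposition} \label{pro:torus}
The weighted lattice $\Int(P)$ is motivic, and there is a multiplicative
equivalence $h(T_{P})\simeq\Phi(\Omega(P))$ of functors of $P$.
\end{proposition}

\begin{proof}
The identity of the torus gives an augmentation $h:=h(T_{P})\to\ZZ$. Consider
the cosimplicial commutative algebra
$G^{p}:=\ZZ\otimes_{h}\dotsb\otimes_{h}\ZZ$, with $p+1$ factors. The fiber of the
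map from $h$ to the $p$-th partial totalization is the $(p+1)$-st tensor power
over $h$ of the augmentation ideal. It has weights greater than $p$, so
$h\simeq\Tot G^{\bullet}$.

The \v Cech nerve of a point of $T_{P}(\CC)$, formed with homotopy fiber
products, is the nerve of $P$. Hence the realization of $G^{p}$ maps to the
ring of functions $P^{p}\to\ZZ$, naturally in $P$ and in $p$. We claim that
$G^{p}\in\mathcal{T}$ and that this map identifies its weighted lattice with
$\Int(P^{p})$. By the K\"unneth formula, it suffices to treat $P=\ZZ$ and $p=1$.
Then $h=\ZZ\oplus\ZZ(-1)[-1]$, so $\gr G^{1}$ is $\Tor$ of an exterior algebra,
namely the divided power algebra on a class $x$ of weight one and degree zero.
Since $h_{\QQ}$ is the free commutative algebra on $\QQ(-1)[-1]$, the algebra
$G^{1}_{\QQ}$ is free on $\QQ(-1)$. Thus $G^{1}\in\mathcal{T}$, and its
realization $L\subset\QQ[x]$ contains a polynomial with leading term
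$x^{q}/q!$ for each $q$. The class $x$ comes from a generator of
$H^{1}(\CC^{*};\ZZ)$, so up to sign it maps to the identity function of $\ZZ$.
Therefore $L\subseteq\Int(\ZZ)$, and comparing leading terms gives equality.

By Proposition~\ref{pro:faithful}, we obtain
$G^{\bullet}\simeq\Phi(\Int(P^{\bullet}))$ as functors from lattices to
cosimplicial algebras. The Eilenberg-Zilber theorem identifies the product on
the totalization with the cup product on normalized cochains.
\end{proof}

\section{Forms with Integral Periods} \label{sec:forms}

Up to $\mathbb{A}^{1}$-homotopy, a toric stack is locally the quotient of one
torus by another. We now write down the motives of these quotients.

Let $P$ be a lattice and let $a=(a_{j})_{j\in J}$ be a finite family in $P$. A
\emph{form} is a sum $\sum_{I\subseteq J}f_{I}\epsilon_{I}$, where the $f_{I}$
are rational polynomials on $P$ and the $\epsilon_{I}$ are the monomials in
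exterior variables $\epsilon_{j}$ of degree one and weight one. Forms make up a
differential graded coalgebra, with $d:=\sum\epsilon_{j}\partial_{j}$, where
$\partial_{j}$ is the derivative along $a_{j}$. The coproduct is the algebra map
given by $f(x)\mapsto f(x+x')$ and
$\epsilon_{j}\mapsto\epsilon_{j}+\epsilon_{j}'$. Let $C(P,a)$ consist of the
forms with \emph{integral periods}:
\[
\int_{[0,1]^{I}}f_{I}\Bigl(x+\sum_{j\in I}s_{j}a_{j}\Bigr)\,ds\in\ZZ
\qquad\text{for all $x\in P$ and $I\subseteq J$.}
\]
The operator that replaces each $f_{I}$ by this integral is bijective,
preserves leading terms and commutes with the coproduct. By the fundamental
theorem of calculus, it turns $d$ into $\sum\epsilon_{j}(e^{\partial_{j}}-1)$.
It follows that $C(P,a)$ is a differential graded coalgebra in weighted
lattices, and that $\gr C(P,a)$ is the tensor product of the divided power
algebra on $P^{\star}$ and the exterior algebra on the $\epsilon_{j}$.

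\begin{example} \label{exa:line}
The $0$-forms in $C(\ZZ,1)$ are spanned by the binomial coefficients
$\binom{x}{q}$. The $1$-forms are spanned by their differentials
\[
\epsilon,\qquad\bigl(x-\tfrac12\bigr)\epsilon,\qquad
\bigl(\tfrac12x^{2}-x+\tfrac13\bigr)\epsilon,\qquad\dotsc\,.
\]
The constant $\frac13$ will reappear in Section~\ref{sec:primes}.
\end{example}

Let $\Omega(P,a)$ be the cobar construction of $C(P,a)$. It is the tensor
algebra on symbols $[c]$ of degree $|c|+1$, linear in $c$, where $c$ runs over
the forms in $C(P,a)$ with $f_{\emptyset}(0)=0$. We write products as words
$[c_{1}|\dotsb|c_{s}]$. If $\sum c'\otimes c''$ is the reduced coproduct of $c$,
then
\[
d[c]:=[dc]-\textstyle\sum(-1)^{|c'|}[c'|c''].
\]
For $J=\emptyset$, this is $\Omega(P)$. Let
$K(P,a):=\bigwedge P^{\star}\otimes\ZZ[t_{j}:j\in J]$, with
$d\theta=\sum\theta(a_{j})t_{j}$. From now on we grade Koszul algebras
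cohomologically, placing weight $q$ and exterior degree $i$ in degree $2q-i$.
There is a map of differential graded algebras
\[
\pi\colon\Omega(P,a)\longrightarrow K(P,a)_{\QQ}
\]
that sends $[\theta]$ to $\theta$ and $[\epsilon_{j}]$ to $t_{j}$, and kills
$[c]$ when $c$ is homogeneous of weight at least two.

\begin{lemma} \label{lem:koszul}
The map $\pi$ induces a quasi-isomorphism $\gr\Omega(P,a)\to K(P,a)$.
\end{lemma}

\begin{proof}
In each weight, filter by the number of variables $\epsilon_{j}$ or $t_{j}$.
This reduces us to $a=0$. The assertion is then the Koszul duality between
polynomial algebras and exterior algebras over $\ZZ$.
\end{proof}

The torus $\Gm^{J}$ acts on $T_{P}$ through the cocharacters $a_{j}$. The next
equivalence is natural for inclusions of index sets and for maps of lattices
that preserve the marked vectors.

\begin{proposition} \label{pro:local}
The terms of $\Omega(P,a)$ are motivic, and there is a natural multiplicative
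equivalence $h([T_{P}/\Gm^{J}])\simeq\Phi(\Omega(P,a))$.
\end{proposition}

\begin{proof}
Let $P'_{p}:=P\oplus(\ZZ^{J})^{p+1}$ be the simplicial lattice whose faces and
degeneracies omit and repeat the summands $\ZZ^{J}$. Mark the vectors
$a'_{j}:=(a_{j},e_{j},\dotsc,e_{j})$, and let $P_{p}$ be the quotient of $P'_{p}$
by their span. Then $T_{P_{\bullet}}$ is the nerve of the action groupoid.
Proposition~\ref{pro:torus} gives
$h([T_{P}/\Gm^{J}])\simeq\Tot\Phi(\Omega(P_{\bullet}))$.

The $a'_{j}$ are part of a basis, so
$C(P'_{p},a')\cong\Int(P_{p})\otimes C(\ZZ,1)^{\otimes J}$. By
Example~\ref{exa:line}, both terms of $C(\ZZ,1)$ are isomorphic to summands of
$\Int(\ZZ)$. Hence the terms of $C(P'_{p},a')$ are motivic. The projection
$P'_{\bullet}\to P$ is a homotopy equivalence of simplicial lattices. Therefore,
in each form degree, $C(P,a)\to C(P'_{\bullet},a')$ is a resolution after
applying $\gr$. The $p$-th normalized term has weights at least $p$, because
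$\gr_{q}$ is a polynomial functor of the lattice of degree at most $q$.
Lemma~\ref{lem:resolution} now shows that the terms of $C(P,a)$, and hence those
of $\Omega(P,a)$, are motivic.

The two projections from $P'_{\bullet}$ give natural maps of cosimplicial
differential graded algebras
\[
\Omega(P_{\bullet})\longrightarrow\Omega(P'_{\bullet},a')
\longleftarrow\Omega(P,a).
\]
By Lemma~\ref{lem:koszul}, we may test them on Koszul algebras. The left map is
a filtered quasi-isomorphism at each level, since $K(\ZZ,1)$ is a resolution of
$\ZZ$. The right map becomes one after totalization, since
$\bigwedge P^{\star}\to\bigwedge(P'_{\bullet})^{\star}$ is a resolution. Applying
$\Phi$ and totalizing completes the proof.
\end{proof}

\section{The Integral Orbifold Motive} \label{sec:motive}

In this section, we glue the local models and introduce the twisted sectors.
The main point is that the orbifold product is determined by one diagram of
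algebras together with $n$ divisor classes.

Identify each cone of $\Sigma$ with a subset of $[n]:=\{1,\dotsc,n\}$. For any
$\sigma\subseteq[n]$, let $U_{\sigma}\subseteq\mathbb{A}^{n}$ be the locus where
$z_{i}\ne0$ for all $i\notin\sigma$. Let $\Gm^{m}$ act on $\mathbb{A}^{n}$
through its first $n$ factors, and on $T:=T_{\tilde N}$ through
$a_{1},\dotsc,a_{m}$. Over $\ZZ$, set
\[
\mathcal{U}_{\sigma}:=[(U_{\sigma}\times T)/\Gm^{m}],\qquad
\cX(\bS):=\textstyle\bigcup_{\sigma\in\Sigma}\mathcal{U}_{\sigma}.
\]
When the rays span, $\cX(\bS)$ is the quotient of
$\bigcup_{\sigma\in\Sigma}U_{\sigma}$ by the kernel of $\Gm^{m}\to T$, as in
\cite[Section~3]{BCS}. In characteristics dividing the order of a stabilizer,
it is a tame Artin stack, and our arguments apply unchanged. For a cone $\tau$,
let $\cX_{\tau}$ be the closed substack where $z_{i}=0$ for all $i\in\tau$.

Let $\BBox(\bS)$ be the set of $v\in N$ such that
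$\bar v=\sum v_{i}\bar b_{i}$, where $0\le v_{i}<1$ and
$\sigma(v):=\{i:v_{i}\ne0\}$ is a cone. The twisted sectors are the stacks
$\cX_{\sigma(v)}$; over a general field, they are the components of the
cyclotomic inertia stack \cite{AGV, KLWX}. Suppose that $v,w\in\BBox(\bS)$ and
that $\tau:=\sigma(v)\cup\sigma(w)$ is a cone. Put
\begin{equation} \label{eq:carry}
J:=\{i:v_{i}+w_{i}\ge1\},\qquad u:=v+w-\textstyle\sum_{i\in J}b_{i}.
\end{equation}
Then $u\in\BBox(\bS)$ and $\tau=J\cup\sigma(u)$. The \emph{orbifold product}
\begin{equation} \label{eq:product}
h(\cX_{\sigma(v)})\otimes h(\cX_{\sigma(w)})\longrightarrow
h(\cX_{\sigma(u)})(|J|)[2|J|]
\end{equation}
restricts both factors to $\cX_{\tau}$, multiplies them with the Euler class of
the obstruction bundle, and pushes forward to $\cX_{\sigma(u)}$. As computed in
\cite[Section~6]{BCS}, this bundle is the sum of the line bundles $L_{i}$ of the
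divisors $z_{i}=0$ for which $v_{i}+w_{i}>1$. When $\tau$ is not a cone, the
product is zero. This is the formula of \cite{AGV, FN}, which needs no
denominators here.

The \emph{orbifold motive} is the family of the $h(\cX_{\sigma(v)})$ with these
products. Its cohomology is the ring with components
\[
A^{q}_{orb}\bigl(\cX(\bS),i\bigr):=\bigoplus_{v\in\BBox(\bS)}
A^{q-\deg y^{v}}\bigl(\cX_{\sigma(v)},i\bigr),
\]
where groups of fractional codimension are zero.

A \emph{diagram} will be a contravariant functor on the subsets of $[n]$, and
$\lim_{\Sigma}$ denotes its limit over the cones. Let $\one_{\tau}$ be the
diagram that is constantly $\ZZ$ on the subsets containing $\tau$ and is zero
elsewhere. We have $\one_{\tau}\otimes\one_{\tau'}=\one_{\tau\cup\tau'}$. Since
$\one_{\tau}$ is a right Kan extension from the single object $\tau$,
\begin{equation} \label{eq:limit}
\textstyle\lim_{\Sigma}\one_{\tau}=\ZZ\ \text{ if $\tau\in\Sigma$,}\qquad
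\lim_{\Sigma}\one_{\tau}=0\ \text{ otherwise.}
\end{equation}
Let $\cA$ be the diagram of commutative algebras
$\cA_{\sigma}:=h(\mathcal{U}_{\sigma})$, and write
$\sigma^{+}:=\sigma\cup\{n+1,\dotsc,m\}$. Scaling the invertible coordinates to
$1$ exhibits $\mathcal{U}_{\sigma}$ as a vector bundle over
$[T/\Gm^{\sigma^{+}}]$. Hence, naturally in $\sigma$,
\begin{equation} \label{eq:chart}
\cA_{\sigma}\simeq h\bigl([T/\Gm^{\sigma^{+}}]\bigr).
\end{equation}
Homotopy invariance and Zariski descent likewise give
$h(\cX_{\tau})\simeq\lim_{\Sigma}(\one_{\tau}\otimes\cA)$, compatibly with
products and restrictions. A map from $\one_{\{i\}}$ to a diagram $E$ amounts to
a map from $\ZZ$ to the fiber of $E_{[n]}\to E_{[n]-\{i\}}$. Thus the class with
supports of the divisor $z_{i}=0$ defines a map
$t_{i}\colon\one_{\{i\}}\to\cA(1)[2]$.

\begin{lemma} \label{lem:diagram}
The orbifold product \eqref{eq:product} is obtained by applying $\lim_{\Sigma}$
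to the composite
\[
\one_{\tau}\otimes\cA\otimes\cA\longrightarrow\one_{\tau}\otimes\cA
=\one_{\sigma(u)}\otimes\one_{J}\otimes\cA\longrightarrow
\one_{\sigma(u)}\otimes\cA(|J|)[2|J|]
\]
of the product of $\cA$ and multiplication by $\prod_{i\in J}t_{i}$.
\end{lemma}

\begin{proof}
The first map gives the product of the restrictions to $\cX_{\tau}$. For a
subset $\rho$, consider multiplication by $t_{i}$ as a map
$\one_{\rho\cup\{i\}}\otimes\cA\to\one_{\rho}\otimes\cA(1)[2]$. If $i\in\rho$,
the support condition disappears and this is multiplication by $c_{1}(L_{i})$.
If $i\notin\rho$, it is the Gysin map of the divisor $z_{i}=0$. Indeed, the
Gysin map is the purity isomorphism followed by forgetting supports, so it is a
map of diagrams of $\cA$-modules. Its source is the free $\cA$-module on
$\one_{\rho\cup\{i\}}$, and on this generator it is the class of the divisor
with supports. The indices with $v_{i}+w_{i}>1$ therefore contribute the Euler
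class, and those with $v_{i}+w_{i}=1$ contribute the pushforward.
\end{proof}

We can now define the integral model. Let $a=(a_{1},\dotsc,a_{m})$. The
\emph{support} of a word $[f_{1}\epsilon_{I_{1}}|\dotsb|f_{s}\epsilon_{I_{s}}]$
in $\Omega(\tilde N,a)$ is $[n]\cap(I_{1}\cup\dotsb\cup I_{s})$. For
$v\in\BBox(\bS)$, let $\Omega_{v}$ be the quotient of $\Omega(\tilde N,a)$ by the
words whose support does not form a cone together with $\sigma(v)$. Set
\[
\Omega(\bS):=\bigoplus_{v\in\BBox(\bS)}y^{v}\,\Omega_{v},\qquad
(y^{v}\alpha)(y^{w}\alpha'):=
y^{u}\,[\epsilon_{j_{1}}|\dotsb|\epsilon_{j_{s}}]\,\alpha\,\alpha',
\]
where $u$ and $J=\{j_{1}<\dotsb<j_{s}\}$ are given by \eqref{eq:carry}. The
product is zero when $\sigma(v)\cup\sigma(w)$ is not a cone. The symbol $y^{v}$
shifts weights by $\deg y^{v}$ and degrees by $2\deg y^{v}$, and is regarded as
even. By $\Phi(\Omega(\bS))$ we mean the family of the $\Phi(\Omega_{v})$ with
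these products.

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $\Omega_{\bullet}$ be the diagram
$\sigma\mapsto\Omega(\tilde N,a|_{\sigma^{+}})$. By Proposition~\ref{pro:local}
and \eqref{eq:chart}, there is a multiplicative equivalence
$\cA\simeq\Phi(\Omega_{\bullet})$. For the kernel of
$\Omega_{[n]}\to\Omega_{[n]-\{i\}}$, the stage $W_{1}$ is spanned by
$[\epsilon_{i}]$. Hence $H^{2,1}$ of this kernel is infinite cyclic, and
$t_{i}=\pm[\epsilon_{i}]$ because purity shows that $t_{i}$ is also a generator.
After restricting to the index set $\{i\}$, both classes are pulled back from
the case of the zero lattice. So the sign does not depend on $i$.
Multiplication by $(-1)^{q}$ in weight $q$ preserves integrality of periods,
because $x\mapsto-x$ permutes the lattice cubes. Composing with this
automorphism if necessary, we have $t_{i}=[\epsilon_{i}]$ for all $i$.

Ignoring the differential, $\one_{\sigma(v)}\otimes\Omega_{\bullet}$ is the
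direct sum, over $I\subseteq[n]$, of $\one_{\sigma(v)\cup I}$ tensored with the
words of support $I$. By \eqref{eq:limit}, its strict limit over $\Sigma$ is a
homotopy limit and equals $\Omega_{v}$. Thus
$h(\cX_{\sigma(v)})\simeq\Phi(\Omega_{v})$, and Lemma~\ref{lem:diagram}
identifies the products. The last assertion follows by base change.
\end{proof}

The same limits can be formed for the diagram
$K_{\bullet}\colon\sigma\mapsto K(\tilde N,a|_{\sigma^{+}})$. Every $y^{c}$ is
uniquely the product of some $y^{v}$ and a monomial in $t_{1},\dotsc,t_{n}$
whose support forms a cone with $\sigma(v)$. Moreover,
$y^{v}y^{w}=y^{u}\prod_{i\in J}t_{i}$. Therefore
\begin{equation} \label{eq:koszulLimit}
K(\bS)=\bigoplus_{v\in\BBox(\bS)}
y^{v}\textstyle\lim_{\Sigma}(\one_{\sigma(v)}\otimes K_{\bullet}),
\end{equation}
with the product given by the rule in Lemma~\ref{lem:diagram}. In particular,
$\pi$ extends to a multiplicative chain map $\Omega(\bS)\to K(\bS)_{\QQ}$, which
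induces a quasi-isomorphism $\gr\Omega(\bS)\to K(\bS)$.

\begin{corollary} \label{cor:edge}
For all $k$ and $R$, the functor $\gr$ induces a ring homomorphism
\[
\mathrm{e}\colon A^{*}_{orb}\bigl(\cX(\bS)_{k},\bullet;R\bigr)\longrightarrow
H_{\bullet}\bigl(K(\bS)\otimes R\bigr).
\]
It is bijective for $\bullet=0$. For $\bullet=1$, it is surjective, and its
kernel is spanned by the products of $A^{1}(k,1)=k^{*}$ with classes of degree
zero.
\end{corollary}

\begin{proof}
The weight filtration on the complex that computes $A^{q}_{orb}$ has quotients
$K(\bS)_{q-j}\otimes z^{j}(k,\bullet)\otimes R$ for $j\ge0$, where the subscript
denotes weight. The homology of $z^{j}(k,\bullet)$ vanishes in degrees below
$j$. So only $j=0$ contributes in degree zero. In degree one, the only other
contribution is $H_{0}(K(\bS)\otimes R)\otimes k^{*}$, from $j=1$.
\end{proof}

Over $\CC$, the functor $\Phi$ can be eliminated. Fix a weight-graded
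commutative differential graded algebra $\mathcal{N}$ representing
$\bigoplus_{q\ge0}R\Gamma(\CC,\QQ(q))$, with a map of algebras
$\varepsilon\colon\mathcal{N}\to\QQ$ representing Betti realization. These data
do not depend on $\bS$. For $q\in\QQ$, let $W_{q}$ denote the part with weights
in $\{q,q-1,q-2,\dotsc\}$.

\begin{corollary} \label{cor:complex}
The group $A^{q}_{orb}(\cX(\bS)_{\CC},i;\ZZ)$ is the cohomology in degree $2q-i$
of the complex
\[
W_{q}\Omega(\bS)\oplus\bigl(K(\bS)\otimes\mathcal{N}\bigr)_{q}\oplus
W_{q}K(\bS)_{\QQ}[-1].
\]
The differential and the orbifold product are given by
\begin{align*}
d(\alpha,\nu,\kappa)&=(d\alpha,\ d\nu,\ \pi\alpha-\varepsilon\nu-d\kappa),\\
(\alpha,\nu,\kappa)(\alpha',\nu',\kappa')&=\bigl(\alpha\alpha',\ \nu\nu',\
\kappa\,\varepsilon(\nu')+(-1)^{|\alpha|}\pi(\alpha)\,\kappa'\bigr).
\end{align*}
\end{corollary}

\begin{proof}
For a complex $L$ of motivic lattices, let $\Gamma_{q}(L)$ be the complex that
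computes $H^{*,q}(\Phi(L)_{\CC})$. It depends only on $W_{q}L$, so Betti
realization gives a map $\Gamma_{q}(L)\to W_{q}L$. For $j\ge0$, the motivic
cohomology of $\CC$ with coefficients in $\ZZ/e(j)$ is $\ZZ/e$ in degree zero,
and realization is an isomorphism on it \cite{Suslin}. Hence
$\Gamma_{q}(L)\to W_{q}L$ is an equivalence modulo every $e$. It follows that
$\Gamma_{q}(L)$ is the homotopy fiber product of $W_{q}L$ and
$\Gamma_{q}(L)_{\QQ}=(L_{\QQ}\otimes\mathcal{N})_{q}$ over $W_{q}L_{\QQ}$. This is
a square of lax monoidal functors of $L$, so it respects products. Apply it to
$\Omega(\bS)$, and replace $\Omega(\bS)_{\QQ}$ by $K(\bS)_{\QQ}$ using $\pi$. The
displayed formulas are the usual ones for a homotopy fiber product.
\end{proof}

\section{The Koszul Product Structure} \label{sec:product}

Our next task is to replace $\Omega(\bS)$ by $K(\bS)$. In this section, motives
are taken over $O$ with coefficients in $R$, where $(O,R)$ is one of
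\[
(\ZZ,\ZZ[1/6]),\qquad(\FF_{2},\ZZ[1/3]),\qquad(\FF_{3},\ZZ[1/2]).
\]
In each case, (c) gives
\begin{equation} \label{eq:vanishing}
H^{*,1}(O;R)=H^{*,2}(O;R)=0.
\end{equation}

Let $S:=h(B\Gm)$ and $S':=\Phi(\ZZ[t])$, with $t$ of degree two and weight one.
These are augmented commutative algebras. By the projective bundle formula, $S$
is the free \emph{associative} algebra on the first Chern class $t$. So there
is an equivalence $f\colon S'\to S$ of augmented associative algebras with
$f(t)=t$. We do not claim that it is a map of commutative algebras. The next
two lemmas provide the coherence that we need.

\begin{lemma} \label{lem:discrete}
For $r\le3$, the space of maps of augmented associative algebras
$(S')^{\otimes r}\to S$ is discrete, and a map is determined by the images of
$t_{1},\dotsc,t_{r}$ in $H^{2,1}(S)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:koszul} with $P=0$ shows that $(S')^{\otimes r}$ is built from
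the free associative algebra on $t_{1},\dotsc,t_{r}$ by attaching cells
$[\epsilon_{I}]$ of weight $j=|I|$ and degree $j+1$, for $2\le j\le r$. For each
attachment, the restriction map between mapping spaces has fibers that are
empty or equivalent to $\Map(R(-j)[-j-1],\bar S)$. Here
$\bar S=\bigoplus_{s\ge1}R(-s)[-2s]$ is the augmentation ideal. The $i$-th
homotopy group of this space is
\[
\bigoplus_{s\ge1}H^{j+1-i-2s,\,j-s}(O;R).
\]
Since $j-s\le2$, only $s=j$ can contribute, by (a) and \eqref{eq:vanishing}.
That summand is $H^{1-j-i,0}(O;R)$, which is zero for $j\ge2$. Hence all the
nonempty fibers are contractible. For $j=1$, the same formula shows that the
space of choices for the image of $t_{i}$ is the discrete set $R$.
\end{proof}

The augmentations make $\cS_{\sigma}:=S^{\otimes\sigma^{+}}$ and
$\cS'_{\sigma}:=(S')^{\otimes\sigma^{+}}$ into diagrams of commutative algebras.
Since $\cS_{\sigma}=h(B\Gm^{\sigma^{+}})$, the diagram $\cA$ is a commutative
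$\cS$-algebra, and the maps $t_{i}$ factor through $\cS$. Similarly,
$\Phi(K_{\bullet})$ is a commutative $\cS'$-algebra.

\begin{lemma} \label{lem:monoidal}
The map $f$ induces a symmetric monoidal equivalence from the homotopy category
of $\cS'$-modules to that of $\cS$-modules. It preserves the underlying
diagrams, the canonical maps $E\otimes E'\to E\otimes_{\cS}E'$, and the classes
$t_{i}$.
\end{lemma}

\begin{proof}
The passage from an augmented associative algebra to its diagram of tensor
powers, and then to the category of left modules, is functorial under extension
of scalars and compatible with external tensor products; see
\cite[Section~4.8.5]{Lurie}. A homotopy between algebra maps $g$ and $g'$ gives
an isomorphism $g_{!}E\cong g'_{!}E$ compatible with the canonical maps from
$E$. In the homotopy category, this isomorphism depends only on the class of
the homotopy relative to its endpoints.

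Let $\mu$ and $\mu'$ be the multiplications of $S$ and $S'$. They are maps of
associative algebras, and $E\otimes_{\cS}E'=\mu_{!}(E\otimes E')$. The unit,
symmetry and associativity constraints for this tensor product come from
homotopies between algebra maps $S^{\otimes r}\to S$, with $r=1,2,3$
respectively. The same holds for $S'$. Both $f\mu'$ and $\mu(f\otimes f)$ send
$t_{1}$ and $t_{2}$ to $t$, so Lemma~\ref{lem:discrete} provides a homotopy
between them. This gives a natural isomorphism
\[
f_{!}(E\otimes_{\cS'}E')\cong f_{!}E\otimes_{\cS}f_{!}E'.
\]
Its failure to commute with each constraint is induced by a loop in the space
of algebra maps $(S')^{\otimes r}\to S$ with $r\le3$. These loops are
contractible by Lemma~\ref{lem:discrete}. The remaining assertions hold because
$f$ is an equivalence with $f(t)=t$.
\end{proof}

\begin{lemma} \label{lem:unique}
Let $\eta\colon\cS\to E$ be the cofiber of a map of $\cS$-modules
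$\cS(-1)[-2]\to\cS$. Up to homotopy, there is at most one map
$E\otimes_{\cS}E\to E$ for which $\eta$ is a two-sided unit.
\end{lemma}

\begin{proof}
The module maps $\cS(-q)[-p]\to E$ form the group $H^{p,q}(E_{[n]})$. For
$q\le2$, \eqref{eq:vanishing} shows that $H^{p,q}(\cS_{[n]})=0$ unless $p=2q$.
Hence $H^{-1,0}(E_{[n]})=H^{2,2}(E_{[n]})=0$.

Write $\partial\colon E\to D:=\cS(-1)[-1]$ for the boundary map, and let
$\delta$ be the difference of two unital products. Since
$\delta(\eta\otimes1)=0$, we have $\delta=\delta'(\partial\otimes1)$ for some
$\delta'\colon D\otimes_{\cS}E\to E$. Since $\delta(1\otimes\eta)=0$, the map
$\delta'(1\otimes\eta)\colon D\to E$ vanishes after composition with $\partial$.
It therefore factors through $\cS[1]$, so it is zero. Consequently, $\delta'$
factors through $D\otimes_{\cS}D=\cS(-2)[-2]$, and it is zero as well.
\end{proof}

\begin{proof}[Proof of the isomorphism in Theorem~\ref{thm:main}]
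Choose a basis $\theta_{1},\dotsc,\theta_{e}$ of $\tilde N^{\star}$. The map
$[T/\Gm^{\sigma^{+}}]\to B\Gm^{\sigma^{+}}$ is a fiber product of $e$ torsors
under $\Gm$. Their first Chern classes are the restrictions of
$\ell_{j}:=\sum_{i}\theta_{j}(a_{i})t_{i}$. The Gysin triangles of these torsors
give an equivalence of commutative $\cS$-algebras
\[
\cA\simeq\cA^{(1)}\otimes_{\cS}\dotsb\otimes_{\cS}\cA^{(e)},
\]
where the unit of $\cA^{(j)}$ exhibits it as the cofiber of $\ell_{j}$. In the
same way, $\Phi(K_{\bullet})$ is the tensor product over $\cS'$ of the Koszul
algebras on the single generators $\theta_{j}$, and these are the cofibers of
the $\ell_{j}$.

Under the equivalence of Lemma~\ref{lem:monoidal}, the $j$-th factors are
isomorphic as modules with units. By Lemma~\ref{lem:unique}, these isomorphisms
are multiplicative. Because the equivalence is symmetric monoidal, their tensor
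product is multiplicative too. We obtain a multiplicative equivalence of
diagrams $\cA\simeq\Phi(K_{\bullet})$ that preserves the maps $t_{i}$.
Lemma~\ref{lem:diagram} and \eqref{eq:koszulLimit} then identify the orbifold
motive with $\Phi(K(\bS))$.

Every pair $(k,R)$ allowed in the theorem receives a map from one of our three
pairs, so the identification holds over $k$ with coefficients in $R$. Finally,
$K(\bS)$ is a complex of split lattices. By the projection formula, the motivic
cochains of $\Phi(K(\bS))_{k}\otimes R$ are
$K(\bS)\otimes z^{*}(k,\bullet)\otimes R$, with the tensor product
multiplication.
\end{proof}

\begin{remark}
For $(O,R)=(\ZZ,\ZZ[1/2])$, Lemma~\ref{lem:discrete} still holds for $r\le2$.
This is enough to match the tensor products of modules. Hence the Koszul
formula holds additively as soon as $2$ is inverted, and the prime $3$ affects
only the product.
\end{remark}

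\section{Applications to the Primes $2$ and $3$} \label{sec:primes}

It remains to prove the converse in Theorem~\ref{thm:main}. After localizing,
we may assume that $R=\ZZ_{(\ell)}$, where $\ell\in\{2,3\}$ is not the
characteristic of $k$. The obstruction at $2$ is classical.

\begin{example} \label{exa:two}
Let $\ell=2$ and consider $\Gm$, with coordinate $z$. Its higher Chow ring is
free over $A^{*}(k,\bullet;R)$ on $1$ and $\{z\}$, and
$\{z\}^{2}=\{-1\}\{z\}$ does not belong to $A^{*}(k,\bullet;R)$. The Koszul
formula gives an exterior algebra on one generator, in which the square of
every element of bidegree $(1,1)$ does belong to $A^{*}(k,\bullet;R)$.
\end{example}

From now on, $R=\ZZ_{(3)}$, and all lattices and motives are tensored with $R$.
Let $P:=\ZZ^{3}$, with basis $e_{1},e_{2},e_{3}$, and let $\mathcal{V}$ be the
set of nine vectors $b=(b_{1},b_{2},b_{3})$ with $b_{1},b_{2}\in\{-1,0,1\}$ and
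$b_{3}=1$. The fan whose maximal cones are these nine rays defines a smooth
toric threefold $X_{0}$. It is covered by affine charts $U_{b}$, any two of
which meet in the torus $T$. Let $F$ be the total space of
$\bigoplus_{b\in\mathcal{V}}\mathcal{O}(b)$ over $(\mathbb{P}^{1})^{3}$, so that
$\Pic F=P$. Let $F_{b}\subset F$ be the complement of the coordinate divisor of
class $b$. Our example is the smooth toric variety
\[
X:=(T\times F^{4})\cup\bigcup_{b\in\mathcal{V}}(U_{b}\times F_{b}^{4})
\ \subset\ X_{0}\times F^{4}.
\]
It has dimension $51$; we have not tried to minimize this number.

We first isolate a summand of $h(X)$. For a system of motives
$E=(E_{0}\to E_{b})_{b\in\mathcal{V}}$, let $H(E)$ be the limit of the diagram
formed by all the maps
\[
h(T)\otimes E_{0}\longrightarrow h(T)\otimes E_{b}\longleftarrow
h(U_{b})\otimes E_{b}.
\]
There are natural pairings $H(E)\otimes H(E')\to H(E\otimes E')$. For the system
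$\mathcal{F}:=(h(F)\to h(F_{b}))$, Mayer-Vietoris gives
$h(X)\simeq H(\mathcal{F}^{\otimes4})$ as algebras. We have
$h(F)=\bigoplus_{j}A^{j}(F)\otimes R(-j)[-2j]$, and $h(F_{b})$ is the cofiber of
multiplication by $b$. Hence, for the system of lattices
\[
E:=(P\to P/\ZZ b)_{b\in\mathcal{V}},
\]
the twist $E(-1)[-2]$ is a direct summand of $\mathcal{F}$. Setting
$H:=H(E^{\otimes4})$, we see that $H(-4)[-8]$ is a direct summand of $h(X)$. By
Proposition~\ref{pro:local}, $H=\Phi(\Omega_{E})$ for the complex
\[
\Omega_{E}:=\bigl(\Omega(P)\otimes P^{\otimes4}\bigr)\oplus
\bigoplus_{b\in\mathcal{V}}\bigl(\bar\Omega_{b}\otimes(P/\ZZ b)^{\otimes4}\bigr).
\]
Here $\bar\Omega_{b}\subset\Omega(P,b)$ is spanned by the words that involve
$\epsilon_{b}$, and the differential is induced by those of the $\Omega(P,b)$.
The same description applies to the other tensor powers of $E$, with the
pairings given by concatenation.

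The identity map of $P$ is a linear $1$-cochain with values in $P$. Its
differential is $\sum_{b}[\epsilon_{b}]\otimes b=0$, so it defines a class in
$H^{1,1}(H(E))$. Using the four copies of $F$, we obtain classes
$x_{1},\dotsc,x_{4}\in A^{2}(X,1)$. Let $s_{i}\in A^{1}(X,0)$ be the pullback of
$e_{3}\in\Pic F$ from the $i$-th copy, and set
\[
\zeta:=s_{1}x_{2}x_{3}x_{4}-s_{2}x_{1}x_{3}x_{4}+s_{3}x_{1}x_{2}x_{4}
-s_{4}x_{1}x_{2}x_{3}\in A^{7}(X,3).
\]
This class lies in the summand $H^{3,3}(H)$. With $e:=e_{3}$, it is represented
by the trilinear cocycle
\begin{multline*}
\zeta(x,y,z)=e\otimes x\otimes y\otimes z-x\otimes e\otimes y\otimes z\\
+x\otimes y\otimes e\otimes z-x\otimes y\otimes z\otimes e.
\end{multline*}
Because $\bigwedge^{4}P=0$, its antisymmetrization in $x,y,z$ vanishes. We can
therefore write $\zeta=\psi-\phi$, where $\phi$ and $\psi$ are integral trilinear
maps, $\phi$ is symmetric in its first two arguments, and $\psi$ is symmetric in
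its last two.

\begin{lemma} \label{lem:primitive}
Let $\kappa:=\frac16\sum_{b}[\epsilon_{b}]\otimes\psi(b,b,b)$. There is a
rational cochain $\gamma$, homogeneous of weight three, such that
$d\gamma=\zeta$ and $\gamma+\kappa\in\Omega_{E}$.
\end{lemma}

\begin{proof}
The $2$-cochain $c(x,y):=\frac12\phi(x,x,y)+\frac12\psi(x,y,y)$ has coboundary
$\zeta$ in $\Omega(P)\otimes P^{\otimes4}$. Fix $b$ and reduce all values to
$(P/\ZZ b)^{\otimes4}$. Then $\zeta$ vanishes whenever one argument is $b$. It
follows that the six bilinear maps obtained by inserting $b$ in $\phi$ or $\psi$
are all equal to one symmetric map $g_{b}$. The $b$-component of $dc$ consists
of two-letter words. Differentiating $c$ along $b$, we find that its
coefficients are
\[
g_{b}(x,y)+\tfrac12g_{b}(y,y)\qquad\text{and}\qquad
-g_{b}(x,y)-\tfrac12g_{b}(x,x),
\]
according to whether $\epsilon_{b}$ occurs in the first or the second letter.
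This is exactly $d[\frac12g_{b}(x,x)\epsilon_{b}]$. Hence
$\gamma:=c-\sum_{b}[\frac12g_{b}(x,x)\epsilon_{b}]$ satisfies $d\gamma=\zeta$.
The relevant periods are
\[
\int_{0}^{1}\tfrac12g_{b}(x+sb,x+sb)\,ds
=\tfrac12g_{b}(x,x)+\tfrac12g_{b}(x,b)+\tfrac16\psi(b,b,b).
\]
Since $2$ is invertible in $R$, the cochain $\gamma+\kappa$ is integral.
\end{proof}

Next, we construct a functional that detects the denominator of $\kappa$. Let
$\omega_{b}(x,y):=\det(b,x,y)$, a bilinear form on $P/\ZZ b$. Set
$\lambda_{b}:=\lambda(b_{1})\lambda(b_{2})$, where $\lambda(\pm1)=1$ and
$\lambda(0)=-2$. Summation against $\lambda_{b}$ is a second difference in each
of $b_{1}$ and $b_{2}$. It kills every polynomial in $b$ of degree at most
three, and it takes the value $4$ on $b_{1}^{2}b_{2}^{2}$. Define
\[
\xi\Bigl(\sum_{b}[\epsilon_{b}]\otimes u_{b}\Bigr):=
\sum_{b}\lambda_{b}\,(\omega_{b}\otimes\omega_{b})(u_{b}).
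\]
If $u_{b}\in P^{\otimes4}$ depends linearly on $b$, then
$(\omega_{b}\otimes\omega_{b})(u_{b})$ is cubic in $b$. So $\xi$ vanishes on the
coboundaries of weight one. The lattice $W_{2}\Omega_{E}$ is split, because only
the denominator $2$ occurs in weights at most two. Extending by zero in the
other weights and degrees, we obtain a morphism
$\xi\colon W_{2}H\to R(-1)[-2]$.

\begin{lemma} \label{lem:value}
We have $\xi(6\kappa)\equiv8\pmod3$.
\end{lemma}

\begin{proof}
Write $\psi_{ijk}:=\psi(e_{i},e_{j},e_{k})$, and similarly for $\zeta$. We have
$\psi_{ijk}=\psi_{ikj}$ and $\psi_{ijk}-\psi_{jik}=\zeta_{ijk}-\zeta_{jik}$.
Modulo $3$, these identities give
\begin{multline*}
\psi(b,b,b)\equiv\sum_{i}b_{i}\,\psi_{iii}
+\sum_{i\ne j}b_{i}^{2}b_{j}\,(\zeta_{jii}-\zeta_{iji})\\
+b_{1}b_{2}b_{3}\,(\zeta_{123}-\zeta_{213}+\zeta_{132}-\zeta_{312}).
\end{multline*}
The first sum is linear in $b$, so it does not contribute. The Pl\"ucker
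relation for $\omega:=\omega_{b}$ yields
\begin{align*}
(\omega\otimes\omega)\,\zeta(x,y,z)
&=2\omega(e,x)\omega(y,z)+2\omega(e,z)\omega(x,y)\\
&=2\omega(e,y)\omega(x,z).
\end{align*}
Hence $\omega\otimes\omega$ sends the second sum to
$2\sum_{i}b_{i}^{2}\,\omega(e,e_{i})\,\omega(b,e_{i})=0$. It sends
$\zeta_{123}$, $\zeta_{213}$, $\zeta_{132}$, $\zeta_{312}$ to $2b_{1}b_{2}$,
$2b_{1}b_{2}$, $0$, $-2b_{1}b_{2}$ respectively. Therefore
$\xi(6\kappa)\equiv2\sum_{b}\lambda_{b}b_{1}^{2}b_{2}^{2}=8$.
\end{proof}

\begin{proposition} \label{pro:three}
The class $\zeta$ is in the kernel of the map $\mathrm{e}$ of
Corollary~\ref{cor:edge}. If $k$ does not have characteristic $3$, then $\zeta$
is not in the ideal of $A^{*}(X_{k},\bullet;R)$ generated by $k^{*}$.
\end{proposition}

\begin{proof}
The leading term of $\gamma+\kappa$ bounds $\zeta$ in $\gr_{3}\Omega_{E}$, which
proves the first assertion.

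Let $Q$ be the complex $R\xrightarrow{3}R$ of weight three, placed in degrees
$2$ and $3$. Sending its generators to $3\gamma$ and $\zeta$ defines a morphism
$Q\to W_{3}\Omega_{E}$. By Lemma~\ref{lem:koszul}, $\gr_{3}\Omega_{E}$ is
quasi-isomorphic to a complex of free modules in degrees at least $3$. So there
are no nonzero maps in the derived category from $Q$ to $\gr_{3}\Omega_{E}$ or
to $\gr_{3}\Omega_{E}[-1]$. Hence $\Phi(Q)\to W_{3}H$ lifts uniquely to $W_{2}H$,
and the same is true of its Betti realization. Composing the lift with $\xi$
gives a class
\[
\tau\in\Hom\bigl(\Phi(Q),R(-1)[-2]\bigr)=H^{0,2}(\ZZ;\ZZ/3).
\]
After realization, $\gamma+\kappa$ is a chain homotopy from $(3\gamma,\zeta)$ to
$(-3\kappa,0)$, which has values in $W_{2}\Omega_{E}$. Thus $\tau$ realizes to
$\pm\xi(3\kappa)$ modulo $3$, and this is nonzero by Lemma~\ref{lem:value}.

The \'etale class of $\tau$ is therefore a nowhere vanishing section of
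$\mu_{3}^{\otimes2}$ over $\ZZ[1/3]$, so it remains nonzero over $k$. The class
$\tau_{k}$ does not lift to $H^{0,2}(k;R)$. Indeed, a lift would be defined over
a finitely generated subfield $k_{0}$, and
$H^{0}_{\text{\'et}}(k_{0},\ZZ_{3}(2))=0$ because the cyclotomic character of
$k_{0}$ has infinite image. So the Bockstein of $\tau_{k}$ is an element of
order $3$ in $H^{1,2}(k;R)$.

Over $k$, the map $H^{3,3}(W_{2}H)\to H^{3,3}(H)$ is injective, because
$H^{2}(\gr_{3}\Omega_{E})=0$. Restricting the lift above to the degree $3$ term
of $Q$ shows that $\zeta$ lies in this subgroup, and that $\xi(\zeta)$ is the
Bockstein of $\tau_{k}$ up to sign. In particular, $\xi(\zeta)\ne0$. Now suppose
that $\zeta=\sum u_{j}w_{j}$ with $u_{j}\in k^{*}$. Projecting to our summand,
we may assume that $w_{j}\in H^{2,2}(H)=H^{2,2}(W_{2}H)$. Then $\xi(w_{j})$ lies
in $H^{0,1}(k;R)=0$, which forces $\xi(\zeta)=0$, a contradiction.
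\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Example~\ref{exa:two} settles $\ell=2$. For $\ell=3$, let $B$ and $B'$ be the
left and right sides of the formula for the variety $X$, and let $\bar B$ and
$\bar B'$ be their quotients by the ideal generated by $k^{*}$. In any bigraded
algebra, let $I(-)$ be the $R$-module spanned by the products of one element of
bidegree $(1,0)$ with three elements of bidegree $(2,1)$. Write $I_{0}$ for this
module in $H_{\bullet}(K(\bS)\otimes R)$; it is finitely generated.

By Corollary~\ref{cor:edge} and its proof, both $\bar B$ and $\bar B'$ map to
$H_{\bullet}(K(\bS)\otimes R)$, bijectively in degrees $\bullet\le1$. For
$\bar B'$, the unit of $z^{*}(k,\bullet)$ provides a multiplicative section, so
$I(\bar B')\cong I_{0}$. For $\bar B$, the map $I(\bar B)\to I_{0}$ is
surjective, and Proposition~\ref{pro:three} shows that $\zeta$ is a nonzero
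element of its kernel. An isomorphism $B\cong B'$ of bigraded
$A^{*}(k,\bullet;R)$-algebras would thus produce a surjective endomorphism of
$I_{0}$ that is not injective. A finitely generated module has no such
endomorphism.
\end{proof}

\end{document}
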